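\documentclass[a4paper,11pt]{article}

\usepackage{amsthm,amssymb,amsmath,enumerate}

\let\eps=\varepsilon

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}

\title{A short proof that cycles are\\ strongly Ramsey-unsaturated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Skokan and Stein proved that a long cycle $C_n$ keeps its Ramsey number when it
receives up to $cn$ chords, provided that the new graph has bounded maximum
degree and is bipartite ($n$ even) or one vertex away from bipartite ($n$ odd).
Their proof combines the regularity method with two stability theorems for
monochromatic cycles.

We give a short, elementary proof of this theorem and of its extension to
$k$-almost bipartite graphs. It treats both parities together and uses neither
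the regularity lemma nor a quoted stability theorem. Even the value of $r(C_n)$
is obtained along the way.
\end{abstract}

\section{Introduction}

For a graph $H$, let $r(H)$ be its Ramsey number, that is, the least $N$ for
which no red--blue colouring of the edges of $K_N$ avoids a monochromatic copy
of~$H$. Rosta~\cite{Ros} and Faudree and Schelp~\cite{FauSch} showed that, for
$n>4$, the number $r(C_n)$ equals $3n/2-1$ if $n$ is even and $2n-1$ if $n$ is
odd.

Balister, Lehel and Schelp~\cite{BLS} conjectured that adding a chord to such a
cycle never changes its Ramsey number, except when the chord destroys
bipartiteness. For large $n$, Skokan and Stein~\cite{SS} proved this, and showed
that even linearly many chords may be added. Following them, we call a graph
\emph{$k$-almost bipartite}, where $k\geq1$, if $k$ is the least size of an
independent set whose deletion leaves a bipartite graph. For $k=1$ we just say
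\emph{almost bipartite}.

\begin{theorem}[Skokan, Stein, \cite{SS}]\label{main1}
Given $\Delta\in\mathbb N$, there exist $n_0$ and $c>0$ with the following
property. Let $n\geq n_0$, and let $H=C_n\cup D$, where $D$ is a set of at most
$cn$ chords and $\Delta(H)\leq\Delta$. Then $r(H)=r(C_n)$ if and only if either
$n$ is even and $H$ is bipartite, or $n$ is odd and $H$ is almost bipartite.
\end{theorem}

For odd cycles they obtained a more general statement.

\begin{theorem}[Skokan, Stein, \cite{SS}]\label{main2}
Given $\Delta,k\in\mathbb N$, there exist $n_0$ and $c>0$ with the following
property. Let $n\geq n_0$ be odd, and let $H=C_n\cup D$, where $D$ is a set of
at most $cn$ chords and $\Delta(H)\leq\Delta$. Then $r(H)=r(C_n)+k-1$ if and
only if $H$ is $k$-almost bipartite.
\end{theorem}

The proof in~\cite{SS} rests on the regularity lemma, two embedding lemmas for
regular pairs, two stability theorems of Kohayakawa, Simonovits and Skokan, the
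linear bound on Ramsey numbers of bounded degree graphs, and an embedding lemma
from~\cite{ABS}. We give a proof that quotes none of these. Beyond elementary
counting, it needs only Hoeffding's inequality. What we prove is the following
upper bound.

\begin{theorem}\label{upper}
Given $\Delta,k\in\mathbb N$, there exist $n_0$ and $c>0$ such that every graph
$H=C_n\cup D$ with $n\geq n_0$, $|D|\leq cn$ and $\Delta(H)\leq\Delta$ satisfies
\[
 r(H)\leq
 \begin{cases}
  3n/2-1 & \text{if $H$ is bipartite,}\\
  2n-2+k & \text{if $H$ is $k$-almost bipartite.}
 \end{cases}
\]
\end{theorem}

Theorems~\ref{main1} and~\ref{main2} follow by means of the usual colourings
(see~\cite{Burr,SS}). These consist of disjoint red cliques of order less than
$n$, with all other edges blue, so they contain no red $H$. For even $n$, cliques
of orders $n-1$ and $n/2-1$ give $r(H)\geq 3n/2-1$. For $0\leq j<n$, cliques of
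orders $n-1$, $n-1$ and $j$ give
\begin{equation}\label{lower}
 r(H)\geq 2n-1+j,
\end{equation}
unless $H$ is bipartite or $k'$-almost bipartite for some $k'\leq j$. Taking
$j=k-1$, we see that both bounds of Theorem~\ref{upper} are equalities. With
$D=\emptyset$, this includes the value of $r(C_n)$.

Now choose $n_0>k$ and $c$ to suit each of the values $1,\dots,k$ in
Theorem~\ref{upper}. The `if' parts of Theorems~\ref{main1} and~\ref{main2} are
immediate. If $n$ is even and $H$ is not bipartite, then~\eqref{lower} with $j=0$
gives $r(H)>r(C_n)$. If $n$ is odd and $r(H)=r(C_n)+k-1=2n-2+k$,
then~\eqref{lower} with $j=k$ shows that $H$ is $k'$-almost bipartite for some
$k'\leq k$. Hence $r(H)=2n-2+k'$, and so $k'=k$. This proves
Theorem~\ref{main2}, and its case $k=1$ completes Theorem~\ref{main1}.

\medskip

Two lemmas drive the proof of Theorem~\ref{upper}. The first
(Lemma~\ref{lem:embed}) says that a robustly connected graph with many triangles
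contains $H$ as soon as a few disjoint paths cover slightly more than $n$ of its
vertices. These paths are arbitrary and need not run through dense parts of the
graph, which is why we can do without regular pairs. The second
(Lemma~\ref{lem:cover}) says that the vertices missed by an optimal family of
paths send almost no edges to each other or to half of the covered vertices.
Together they lead in a few lines to the extremal colourings.

Several ideas are borrowed. Viewing $H$ as a small graph plus long paths, and the
final count in Section~\ref{sec:finish}, are from~\cite{SS}. Stability arguments
that start from a well-connected colour are due to Gy\'arf\'as, S\'ark\"ozy and
Szemer\'edi~\cite{GSS}; see also~\cite{CFSW}. Connecting paths through a random
reservoir goes back to R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}, and Levitt,
S\'ark\"ozy and Szemer\'edi~\cite{LSS} used it to avoid regularity in another
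problem. Further sources are named next to the lemmas concerned.

\section{Preliminaries}

\subsection{Notation and two facts}\label{sec:notation}

To avoid a hierarchy of constants, we argue by contradiction and do not compute
$c$ and $n_0$. Suppose that Theorem~\ref{upper} fails for some $\Delta$ and $k$,
which are fixed from now on. Then there is a sequence of counterexamples
$H=C_n\cup D$ with
\[
 n\to\infty,\qquad |D|=o(n),\qquad \Delta(H)\leq\Delta,
\]
and we may assume that they are all bipartite or all $k$-almost bipartite.
Partition $V(H)$ into independent sets $X_1,X_2,Z$, with $Z=\emptyset$ in the
first case and $|Z|=k$ in the second. As $C_n\subseteq H$, we have
$|X_1|,|X_2|\leq n/2$.

All graphs and sets below depend on $n$, which is always taken to be large. The
symbols $o$, $O$ and $\Omega$ refer to our sequence. A bound stated for all
members of a set is uniform over that set. Any subsequence again consists of
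counterexamples, so we pass to subsequences freely. In particular, to show that a
non-negative quantity is $o(n^j)$, it suffices to rule out that it is
$\Omega(n^j)$ on a subsequence.

Throughout, $G$ is a graph on at most $3n$ vertices. For $A,B\subseteq V(G)$, not
necessarily disjoint, $e(A,B)$ counts the adjacent pairs in $A\times B$, and
$e(A)$ counts the edges inside $A$. A set $A$ is \emph{almost complete} if only
$o(n^2)$ edges are missing inside it. A pair $(A,B)$ of disjoint sets is
\emph{almost complete} if only $o(n^2)$ edges are missing between them. In either
case, if $\eta n^2$ edges are missing, we can delete the at most $2\sqrt\eta\,n$
vertices that miss more than $\sqrt\eta\,n$ of them. We call this
\emph{cleaning}: it removes $o(n)$ vertices, and afterwards each vertex misses
$o(n)$ edges.

We say that $G$ is \emph{robustly connected} if for every $\eps>0$ there is a
$\delta>0$ such that, for large $n$, each partition $W,W'$ of $V(G)$ with
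$|W|,|W'|\geq\eps n$ has $e(W,W')\geq\delta n^2$. If this fails, then on a
subsequence there is a partition with $|W|,|W'|=\Omega(n)$ and $e(W,W')=o(n^2)$.

\begin{fact}\label{fact:dense}
\leavevmode
\begin{enumerate}[(a)]
\item If $e(A,B)\geq\delta n^2$, then at least $\delta n/6$ vertices of $A$ have
at least $\delta n/6$ neighbours in $B$.
\item If $G$ has $\Omega(n^2)$ edges, then it has a subgraph of minimum degree
$\Omega(n)$, and hence a path on $\Omega(n)$ vertices.
\end{enumerate}
\end{fact}

\begin{proof}
If (a) failed, we would have $e(A,B)<2\cdot3n\cdot\delta n/6$. For (b),
repeatedly delete a vertex of degree less than $|E(G)|/(3n)$. This cannot remove
all the edges.
\end{proof}

\begin{fact}\label{fact:pair}
Let $(A,B)$ be almost complete in $G$, with $|A|,|B|=\Omega(n)$.
\begin{enumerate}[(a)]
\item If each vertex outside $A\cup B$ has $\Omega(n)$ neighbours in $A\cup B$,
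then $G$ is robustly connected.
\item If $e(A)=\Omega(n^2)$, then $G$ has $\Omega(n^3)$ triangles.
\end{enumerate}
\end{fact}

\begin{proof}
(a) Let $W,W'$ be a partition with $e(W,W')=o(n^2)$, where $W$ contains at least
half of $A$. Then $|B\cap W'|=o(n)$, and in turn $|A\cap W'|=o(n)$. So each
vertex of $W'\setminus(A\cup B)$ has $\Omega(n)$ neighbours in $W$, which forces
$|W'|=o(n)$.

(b) There are $\Omega(n^3)$ ways to choose an edge in $A$ and a vertex in $B$,
and all but $o(n^3)$ of them give a triangle.
\end{proof}

\subsection{Structural tools}

Our first lemma takes the place of the stability theorems. Studying the edges
between a longest path and the other vertices is a classical idea~\cite{GG}, and
the rerouting below is of the kind familiar from Hamiltonicity
proofs~\cite{CE}.

\begin{lemma}\label{lem:cover}
In every $G$ there are $o(n)$ disjoint paths with the following property. If they
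cover $p$ vertices and $Y$ is the set of uncovered vertices, then there is a set
$Q$ of $p/2-o(n)$ covered vertices with $e(Y,Y\cup Q)=o(n^2)$.
\end{lemma}

\begin{proof}
Choose a family $\mathcal P$ of disjoint paths that maximises
$p-\sqrt n\,|\mathcal P|$. Comparison with the empty family gives
$|\mathcal P|\leq3\sqrt n$. Also, $G[Y]$ has no path on more than $\sqrt n$
vertices, so $e(Y)=o(n^2)$ by Fact~\ref{fact:dense}(b).

Orient each path, and write $x^+$ for the successor of $x$. Taking every other
edge of each path, we get a matching $M$ with $p/2-o(n)$ edges. We claim that,
for any $y,y'\in Y$, each path has at most one edge $xx^+\in M$ with
$xy,\,x^+y'\in E(G)$. If $y=y'$, there is no such edge, since we could insert $y$
between $x$ and $x^+$. If $y\neq y'$ and there are two such edges $xx^+$ and
$zz^+$, in this order, then reversing the part from $x^+$ to $z$ gives the path
\[
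 \dots\,x\,y\,z\,\dots\,x^+\,y'\,z^+\dots,
\]
which has two more vertices. This contradicts the choice of $\mathcal P$ and
proves the claim.

Write $d_Y(x)=|N(x)\cap Y|$. From each edge of $M$, put into $Q$ one end with the
smaller value of $d_Y$. By the claim,
\[
 \sum_{q\in Q}d_Y(q)^2\leq\sum_{xx^+\in M}d_Y(x)\,d_Y(x^+)
 \leq|\mathcal P|\,|Y|^2=O(n^{5/2}).
\]
The Cauchy--Schwarz inequality now gives $e(Q,Y)=O(n^{7/4})$.
\end{proof}

The next lemma plays the role that the embedding lemma of Allen, Brightwell and
Skokan~\cite{ABS} plays in~\cite{SS}. We prove it by the switching argument of
Sauer and Spencer~\cite{SaSp}.

\begin{lemma}\label{lem:clique}
Let $A$ be a set of at least $n-o(n)$ vertices of $G$, each adjacent to all but
$o(n)$ vertices of $A$. Let $B$ be a set of vertices outside $A$, each with
$\Omega(n)$ neighbours in $A$. If $|A|+|B|\geq n$, then $H\subseteq G$.
\end{lemma}

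\begin{proof}
Discarding vertices first from $B$ and then from $A$, we may assume that
$|A|+|B|=n$, so $|B|=o(n)$. Greedily choose disjoint paths $aba'$ with
$a,a'\in A$, one for each $b\in B$. Choose equally many three-vertex subpaths of
$C_n$ that meet no chord and are pairwise disjoint and non-adjacent. Map them
onto the paths $aba'$, and call the other vertices of $H$ \emph{free}. Extend
this map to a bijection $\varphi\colon V(H)\to A\cup B$ that sends as few edges
as possible to non-edges. All free vertices and their neighbours are mapped
into~$A$.

Suppose that some edge is sent to a non-edge. It has a free end $x$. As
$\Delta(H)\leq\Delta$, all but $o(n)$ vertices $z$ of $H$ are free, lie outside
$N_H(x)\cup\{x\}$, and satisfy
\[
 \varphi(N_H(x))\subseteq N_G(\varphi(z))
 \quad\text{and}\quad
 \varphi(N_H(z))\subseteq N_G(\varphi(x)).
\]
Exchange the images of $x$ and one such $z$. Now all edges at $x$ and $z$ are
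sent to edges, and no other edge is affected. This contradicts the choice
of~$\varphi$.
\end{proof}

\subsection{Dependent random choice}

The chords will be embedded with the following lemma. It adapts the good sets of
Fox and Sudakov~\cite{FoxSud} (see also Conlon~\cite{Con}), using reciprocal
weights in the manner of Alon, Krivelevich and Sudakov~\cite{AKS}.

\begin{lemma}\label{lem:drc}
If $G$ has $\Omega(n^3)$ triangles, then there is a non-empty set
$S\subseteq V(G)$ such that $G[S]$ has minimum degree $\Omega(n)$ and the
following holds. For each fixed $\eps>0$, some sequences of at most $\Delta$
vertices of $S$ can be declared \emph{good} so that
\begin{enumerate}[(i)]
\item the empty sequence is good;
\item if $T$ is good and has fewer than $\Delta$ terms, then $Tu$ is good for all
but at most $\eps n$ vertices $u\in S$;
\item the vertices of each good sequence have $\Omega(n)$ common neighbours
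in~$G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d(T)$ be the number of common neighbours of a sequence $T$. Then
\[
 \sum_{v\in V(G)}\ \sum_{T\in N(v)^\Delta}\frac1{d(T)}\leq(3n)^\Delta,
\]
because each $T$ occurs $d(T)$ times. There are $\Omega(n)$ vertices $v$ with
$e(N(v))=\Omega(n^2)$, so for one of them the inner sum is $O(n^{\Delta-1})$. Fix
this $v$, and let $S\subseteq N(v)$ be given by Fact~\ref{fact:dense}(b).

For $T\in N(v)^j$ with $0\leq j\leq\Delta$, let $f(T)$ be the average of
$1/d(T')$ over all $T'\in N(v)^\Delta$ that begin with $T$. Since
$|N(v)|=\Omega(n)$, we have $f(\emptyset)=O(1/n)$. Call $T\in S^j$ good if
$f(T)\leq(3/\eps)^jf(\emptyset)$. Then (i) is clear. As $f(T)$ is the average of
$f(Tu)$ over $u\in N(v)$, Markov's inequality gives (ii). Finally, (iii) holds
because $d(T)\geq1/f(T)$.
\end{proof}

\subsection{Embedding $H$ along long paths}

We come to the main lemma. Its proof uses Hoeffding's inequality~\cite{Hoe}: a
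sum of independent random variables with values in intervals $[0,w_j]$ deviates
from its mean by at least $s$ with probability at most
$2\exp(-2s^2/\sum_jw_j^2)$.

\begin{lemma}\label{lem:embed}
Let $G$ be robustly connected and have $\Omega(n^3)$ triangles. If some $o(n)$
disjoint paths cover $n+\Omega(n)$ vertices of $G$, then $H\subseteq G$.
\end{lemma}

\begin{proof}
Let the paths cover at least $(1+3\alpha)n$ vertices, with $\alpha>0$ fixed, and
let $S$ be given by Lemma~\ref{lem:drc}. We shall cut the paths into pieces, lead
their ends into $S$, and use them for all but $o(n)$ vertices of $H$.

\medskip\noindent\emph{Step 1: layers around $S$.}
Set $U_0=S$. Suppose that more than $\alpha n$ vertices lie outside $U_i$. Since
$|U_i|\geq|S|=\Omega(n)$, at least $\delta n^2$ edges leave $U_i$, where
$\delta>0$ depends neither on $i$ nor on $n$. Obtain $U_{i+1}$ by adding to $U_i$
all vertices with at least $\delta n/6$ neighbours in $U_i$. By
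Fact~\ref{fact:dense}(a), this adds at least $\delta n/6$ vertices. So after
$L\leq18/\delta$ steps, at most $\alpha n$ vertices lie outside $U_L$.

\medskip\noindent\emph{Step 2: a reservoir.}
Let $K=\lceil\sqrt{n/(|D|+1)}\,\rceil$. Then
\[
 K\to\infty,\qquad K=O(\sqrt n),\qquad K(|D|+1)=o(n).
\]
Cut the given paths into $o(n)$ disjoint subpaths with at most $K$ vertices each,
and keep deleting endvertices that lie outside $U_L$. Call the resulting paths
\emph{pieces}. Their ends lie in $U_L$, and they cover a set $P$ of at least
$(1+2\alpha)n$ vertices.

Form a random set $R$ by including each whole piece, and each vertex outside $P$,
independently with probability $\rho=\alpha/(1+2\alpha)$. For any set
$W\subseteq V(G)$, Hoeffding's inequality applies to $|R\cap W|$ with
$\sum_jw_j^2\leq3nK=O(n^{3/2})$. Hence, with probability
$1-\exp(-\Omega(n^{1/10}))$,
\begin{equation}\label{reservoir}
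 \bigl|\,|R\cap W|-\rho|W|\,\bigr|\leq n^{4/5}.
\end{equation}
So we can fix $R$ such that~\eqref{reservoir} holds for $P$, for all sets
$N(v)\cap U_i$, and for all common neighbourhoods of at most $\Delta$ vertices.
In particular, the pieces outside $R$ cover at least $n$ vertices.

Each vertex of $U_i\setminus U_{i-1}$ has $\Omega(n)$ neighbours in
$R\cap U_{i-1}$, and each vertex of $S$ has $\Omega(n)$ neighbours in $R\cap S$.
Extend each piece outside $R$ at both ends, moving down the layers through unused
vertices of $R$, until both ends lie in $S$. If its length is then odd, take one
more step inside $R\cap S$. This needs at most $2L+1$ vertices per piece, and
$o(n)$ in total, so it can be done greedily.

We obtain a family $\mathcal P$ of $o(n)$ disjoint paths of even length, with
ends in $S$. Each has $O(K)$ vertices, and together they have at least $n$. Let
$R'$ be the set of vertices of $R$ not on these paths, and let $S'=R'\cap S$. As
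$|R\setminus R'|=o(n)$, there is a fixed $\beta\in(0,1)$ such that
\begin{equation}\label{degS}
 \text{each vertex of $S$ has at least $\beta n$ neighbours in $S'$.}
\end{equation}

\medskip\noindent\emph{Step 3: embedding most of the cycle.}
Delete from $C_n$ one arbitrary vertex, the ends of all chords, and all vertices
at distance at most $2$ from $Z$ in $H$. This leaves $O(|D|+1)$ segments, each
alternating between $X_1$ and $X_2$. Walk along a segment and repeat the
following: skip two or three vertices so as to arrive at a vertex of $X_2$, and,
starting there, map consecutive vertices onto the next unused path of
$\mathcal P$. When this no longer fits, move to the next segment. We never run
out of paths, since they have at least $n$ vertices in total.

Apart from the deleted vertices, we leave out at most three vertices per path and
$O(K)$ per segment. So only $o(n)$ vertices of $H$ remain to be embedded. The
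embedded vertices have degree $2$ in $H$. They form subpaths of $C_n$, at
distance at least $3$ from $Z$ and from each other, whose ends lie in $X_2$ and
are mapped into $S$. Consequently:
\begin{itemize}
\item no remaining vertex of $X_2\cup Z$ has an embedded neighbour;
\item if a remaining vertex of $X_1$ has an embedded neighbour, then it has just
one, that neighbour is mapped into $S$, and the vertex has no neighbour in~$Z$.
\end{itemize}

\noindent\emph{Step 4: embedding the rest.}
Set $\lambda_j=\beta(\beta/6)^j$. We embed the vertices of $Z$, and then the
remaining vertices of $X_1$, one at a time into $S'$. We first name at least
$\lambda_kn$ candidates for each image.

Suppose that $j$ vertices of $Z$ have been embedded, and that the set $W_j$ of
common neighbours of their images in $S'$ has size at least $\lambda_jn$. This
holds for $W_0=S'$. By~\eqref{degS} we have $e(S',W_j)\geq\beta\lambda_jn^2$. So
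by Fact~\ref{fact:dense}(a), at least $\lambda_{j+1}n$ vertices of $S'$ have at
least $\lambda_{j+1}n$ neighbours in $W_j$. These are the candidates for the next
vertex of $Z$. If a vertex of $X_1$ has a neighbour that was mapped to $u\in S$
in Step~3, its candidates are the vertices of $N(u)\cap S'$. Otherwise they are
the vertices of $W_{|Z|}$. Every candidate is adjacent to the images of all
previously embedded neighbours.

Take the good sequences of Lemma~\ref{lem:drc} for $\eps=\lambda_k/(2\Delta)$.
For each remaining $y\in X_2$, we maintain that the images of its embedded
neighbours, in the order of embedding, form a good sequence. Initially these
sequences are empty. At each step, by (ii), this requirement excludes at most
$\Delta\eps n=\lambda_kn/2$ candidates, and only $o(n)$ candidates are already
used. So a choice is always possible.

Finally, consider the remaining vertices $y\in X_2$. By (iii)
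and~\eqref{reservoir}, the images of the neighbours of $y$ have $\Omega(n)$
common neighbours in $R'$. Only $o(n)$ vertices of $R'$ are ever used, so we can
embed these vertices $y$ greedily.
\end{proof}

\begin{corollary}\label{coro}
Let $A,B,C\subseteq V(G)$ be disjoint sets, each of size $n/2\pm o(n)$. If
$(A,B)$ is almost complete, $e(A)=\Omega(n^2)$ and $e(B,C)=\Omega(n^2)$, then
$H\subseteq G$.
\end{corollary}

\begin{proof}
By Fact~\ref{fact:dense}(a), there is a set $C'\subseteq C$ of $\Omega(n)$
vertices, each with $\Omega(n)$ neighbours in $B$. By Fact~\ref{fact:pair}, the
graph $G'=G[A\cup B\cup C']$ is robustly connected and has $\Omega(n^3)$
triangles. For some $s=\Omega(n)$ with $s\leq n/4$, Fact~\ref{fact:dense}(b)
gives a path on $s$ vertices inside $A$, and a path on $2s$ vertices alternating
between $B$ and $C'$. Clean what is left of the pair $(A,B)$. Its sides have size
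$n/2-s\pm o(n)$, so a greedily built alternating path covers at least
$n-2s-o(n)$ further vertices. The three paths cover at least $n+s-o(n)$ vertices,
and Lemma~\ref{lem:embed} applies to~$G'$.
\end{proof}

\section{The proof of the main theorems}

It remains to refute the sequence of counterexamples to Theorem~\ref{upper} fixed
in Section~\ref{sec:notation}. Let
\[
 (t,\sigma)=
 \begin{cases}
  (1,\,n/2) & \text{if $H$ is bipartite,}\\
  (2,\,k)   & \text{if $H$ is $k$-almost bipartite,}
 \end{cases}
 \qquad\text{and}\qquad N=t(n-1)+\sigma .
\]
Since $r(H)>N$, the edges of $K_N$ split into a red graph $G^r$ and a blue graph
$G^b$, neither of which contains $H$. We first show that, after passing to a
subsequence and possibly exchanging the colours,
\begin{itemize}
\item[$(*)$] there are disjoint sets $A_1,\dots,A_t$, each of size at least
$n-o(n)$ and almost complete in red, such that $(A_1,A_2)$ is almost complete in
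blue if $t=2$.
\end{itemize}
There are two cases:
\begin{enumerate}[\bf (A)]
\item on some subsequence, one of $G^r$ and $G^b$ is robustly connected and has
$\Omega(n^3)$ triangles;
\item there is no such subsequence.
\end{enumerate}

\subsection{Case (A)}

Say that the graph in question is $G^r$, and apply Lemma~\ref{lem:cover} to it.
Lemma~\ref{lem:embed} shows that $p\leq n+o(n)$. So there are only $o(n^2)$ red
edges from $Y$ to $Y\cup Q$, and
\begin{equation}\label{sizes}
 |Y|\geq N-n-o(n),\qquad |Y\cup Q|\geq N-n/2-o(n).
\end{equation}

Suppose that $t=2$. By~\eqref{sizes}, we can choose disjoint sets
$A,C\subseteq Y$ and $B\subseteq Y\cup Q$, each of size $n/2-o(n)$. Then $A$,
$(A,B)$ and $(B,C)$ are almost complete in blue, and Corollary~\ref{coro} gives a
blue $H$.

Thus $t=1$. By~\eqref{sizes}, we can choose disjoint sets $A\subseteq Y$ and
$B\subseteq Y\cup Q$ of size $n/2-o(n)$. Let $C$ consist of the other
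$n/2\pm o(n)$ vertices. Both $A$ and $(A,B)$ are almost complete in blue. So by
Corollary~\ref{coro} there are only $o(n^2)$ blue edges between $B$ and $C$, that
is, $(B,C)$ is almost complete in red.

As $G^r$ is robustly connected, $\Omega(n^2)$ red edges leave $A$, and all but
$o(n^2)$ of them go to $C$. Corollary~\ref{coro}, applied in $G^r$ to the triple
$(B,C,A)$, now shows that $B$ spans only $o(n^2)$ red edges. Hence $A\cup B$ is
almost complete in blue. This is $(*)$ with the colours exchanged.

\subsection{Case (B)}

Any six vertices span a monochromatic triangle, so we may assume that $G^r$ has
$\Omega(n^3)$ triangles. Then $G^r$ is not robustly connected. So, on a
subsequence, the vertices split into sets $A_1,A_2$ of size $\Omega(n)$ such that
$(A_1,A_2)$ is almost complete in blue. By Fact~\ref{fact:pair}(a), the graph
$G^b$ is robustly connected, and therefore it has only $o(n^3)$ triangles. By
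Fact~\ref{fact:pair}(b), both $A_1$ and $A_2$ are almost complete in red.

Clean the two sets in red and the pair in blue, and say that $|A_1|\geq|A_2|$. We
still have $|A_1|+|A_2|=N-o(n)$. If $t=2$, then Lemma~\ref{lem:clique} gives
$|A_1|,|A_2|<n$, so both sets have size $n-o(n)$. If $t=1$, then
$|A_1|\geq3n/4-o(n)$. Moreover $|A_2|<n/2$, since otherwise we could map $X_2$
into $A_2$ and then $X_1$ greedily into $A_1$ to get a blue $H$. So
$|A_1|\geq n-o(n)$. In both cases $(*)$ holds.

\subsection{Finishing the proof}\label{sec:finish}

Take the sets from $(*)$ and clean them in red; if $t=2$, also clean the pair in
blue. Let $B_i$ be the set of vertices outside $A_i$ with more than $n/(3\Delta)$
red neighbours in $A_i$. By Lemma~\ref{lem:clique}, we have
$|A_i\cup B_i|\leq n-1$. As $N=t(n-1)+\sigma$, there is a set $A_0$ of $\sigma$
vertices that lie in none of the sets $A_i\cup B_i$, $1\leq i\leq t$. For each
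such $i$, every vertex of $(A_0\cup\dots\cup A_t)\setminus A_i$ has at most
$n/(3\Delta)$ red neighbours in $A_i$.

Map $X_2$ onto $A_0$ if $t=1$, and map $Z$ onto $A_0$ if $t=2$. Then, for
$i=1,\dots,t$, embed the vertices of $X_i$ one at a time into $A_i$. The current
vertex has at most $\Delta$ embedded neighbours, and their images lie outside
$A_i$. So at least
\[
 |A_i|-\Delta\cdot\frac n{3\Delta}-|X_i|\ \geq\ \frac n6-o(n)\ >\ 0
\]
unused vertices of $A_i$ are joined in blue to all these images. We obtain a blue
copy of $H$. This contradiction proves Theorem~\ref{upper}, and with it
Theorems~\ref{main1} and~\ref{main2}.\qed

\end{document}
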